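\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}

\begin{document}

\title[A short proof of continuous dependence]{A short proof of continuous dependence for non-linear Neumann type boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous dependence, non-linear Neumann conditions, degenerate elliptic equations, viscosity solutions, inf-convolution}
\subjclass[2020]{35J25, 35J60, 35J70, 49L25}

\begin{abstract}
We give a short proof of the continuous dependence estimate of Jakobsen and Georgelin for degenerate elliptic equations with non-linear Neumann type boundary conditions. The original proof rests on a delicate mollification of one coefficient in the test function. We leave this coefficient as it is, evaluate it at two auxiliary variables, and maximize over these variables too. It is then a constant when the test function is differentiated. The same argument covers boundary conditions that depend on the unknown and have H\"older continuous data.
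\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stability of the boundary value problem
\begin{align}
\label{EE} F(x,u,Du,D^2u)&=0\qquad\text{in}\quad\Omega,\\
\label{BV} G(x,Du)&=0\qquad\text{on}\quad\del\Omega,
\end{align}
under perturbations of $F$ and $G$. Here $\Omega\subset\R^N$ is a bounded $W^{3,\infty}$ domain with outward unit normal $n$. The equation may be fully non-linear and degenerate, as Bellman--Isaacs equations are. The function $G$ increases strictly when the gradient moves in the direction $n$, and it is no more than Lipschitz continuous. Oblique derivative, capillary and controlled reflection conditions are all of this type.

Viscosity solutions of Neumann problems go back to Lions \cite{Li}. For second order equations with non-linear boundary conditions, comparison principles are due to Ishii \cite{Is} and Barles \cite{Ba93,Ba99}. Jakobsen and Georgelin \cite[Theorem 2.2]{JG} made Barles' argument quantitative: they bounded the difference of H\"older continuous solutions of two such problems by explicit powers of the differences of the data. Our purpose is to give a simpler proof of their theorem. We know of no other proof in this generality. The more recent comparison arguments of \cite{FIM,BC} need coercivity or ellipticity in the normal direction, and the duality method of \cite{Go} concerns vanishing viscosity with homogeneous Neumann conditions in convex domains.

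Let us describe the difficulty. After doubling the variables, one needs a test function whose gradients violate the boundary conditions, so that the equations hold even at boundary points. Let $d$ be the distance to $\del\Omega$, let $\rho$ be a small length, and put $w=(x-y)/\rho$ and $s=(d(y)-d(x))/\rho$. Up to scaling, Barles' test function is modelled on
$$\tfrac12|w|^2+c(x,w)\,s+\tfrac A2s^2,\qquad\text{where}\quad G\big(x,w+c(x,w)n(x)\big)=0 .$$
Since $c$ is only Lipschitz continuous, this function cannot be differentiated twice. In \cite{Ba99,JG}, $c$ is therefore extended off the boundary and mollified, with radii that depend on $x$ and $w$. Most of the work in the proof in \cite{JG} goes into the first and second derivatives of the resulting test function.

We replace the term $c(x,w)s$ by
$$c(z,q)\,s+\tfrac12|w-q|^2+\tfrac12|x-z|^2+\tfrac12|y-z|^2,$$
and let $z\in\del\Omega$ and $q\in\R^N$ take part in the maximization. At a maximum point we freeze $z$ and $q$, so $c$ is never differentiated. The price is that $c$ is evaluated at the wrong point. However, $c$ is multiplied by $s$, so moving $(z,q)$ a distance $\tau$ away from $(x,w)$ gains at most $C\tau|s|$ and costs about $\tau^2$. Hence $\tau$ is essentially of order $|s|$, and the term $\frac A2s^2$ absorbs errors of this size. No extension or mollification of the boundary condition is needed, and the Hessian is estimated in a few lines.

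The function $c$ and the terms $cs+\frac A2s^2$ are taken from Barles \cite{Ba93,Ba99}, and the assumptions and scales from \cite{JG}. Minimizing over auxiliary variables and then freezing them is the familiar mechanism of inf-convolution, see \cite{LL} and the appendix of \cite{CIL}. Ishii and Kumagai \cite{IK} have used inf-convolution to smooth a convex test function, for convex $x$-independent boundary conditions on a quadrant. What appears to be new is to apply it to the product $cs$, where it selects the right regularization radius by itself.

Section \ref{sec:results} contains the assumptions and the theorem, and Section \ref{sec:pf} the whole proof. In Section \ref{sec:ext} we let $G$ depend on $u$. The Appendix, which is not used in the proofs, discusses the constant in the estimate.

\subsection*{Notations}
We write $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$, and $\mathbb S^N$ for the symmetric $N\times N$ matrices. The supremum norm is $|\cdot|_0$ and the norm of $C^{0,\beta}(\bar\Omega)$ is $|\cdot|_\beta$. The closed semijets relative to $\bar\Omega$ are denoted by $\bar J^{2,\pm}_{\bar\Omega}$, see \cite{CIL}. For continuous $F$ and $G$, the usual definition by test functions is equivalent to the following one \cite[Section 7]{CIL}.

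\begin{definition}
\label{def}
A function $u\in C(\bar\Omega)$ is a {\it subsolution} of \eqref{EE}--\eqref{BV} if, for all $x\in\bar\Omega$ and $(p,X)\in\bar J^{2,+}_{\bar\Omega}u(x)$,
$$F(x,u(x),p,X)\le0,\qquad\text{or else}\quad x\in\del\Omega\ \text{ and }\ G(x,p)\le0.$$
{\it Supersolutions} are defined with $\bar J^{2,-}_{\bar\Omega}$ and the opposite inequalities.
\end{definition}

\section{The main result}
\label{sec:results}

We compare two problems, with data $(F_1,G_1)$ and $(F_2,G_2)$. The assumptions and their labels are those of \cite{JG}. For $i=1,2$:
\medskip

\noindent{\bf (H0)} $\Omega$ is a bounded domain of class $W^{3,\infty}$.
\medskip

\noindent{\bf (H1)} $F_i$ is continuous on $\bar\Omega\times\R\times\R^N\times\mathbb S^N$.
\medskip

\noindent{\bf (H3)} For each $R$ there is $\lambda_{i,R}>0$ such that, for all $x,p,X$,
$$F_i(x,r,p,X)-F_i(x,r',p,X)\ge\lambda_{i,R}(r-r')\quad\text{if}\quad -R\le r'\le r\le R.$$

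\noindent{\bf (HB1)} There is $\nu_i>0$ such that, for $x\in\del\Omega$, $p\in\R^N$ and $t\geq0$,
$$G_i(x,p+tn(x))-G_i(x,p)\ge\nu_it.$$

\noindent{\bf (HB2)} There is $K$ such that, for $x,y\in\del\Omega$ and $p,p'\in\R^N$,
$$|G_i(x,p)-G_i(y,p')|\le K\big[(1+|p|+|p'|)|x-y|+|p-p'|\big].$$
We take $K$ large enough that also $|G_i(x,0)|\le K$ on $\del\Omega$.
\medskip

Fix $\alpha,\beta\in(0,1]$, the H\"older exponents of the data and of the solutions, and let $\gamma=\alpha\wedge\beta$. The distance between the two problems is measured by four numbers $\delta_1,\delta_2,\mu_1,\mu_2\ge0$.
\medskip

\noindent{\bf (D1)} For each $L\ge0$ there is $K_F(L)\ge0$ such that
$$F_2(y,r,p',Y)-F_1(x,r,p,X)\le K_F(L)\Big(\eta^2+\delta_1+\frac{\delta_2^2}{\e^2}+B\Big)$$
whenever $0<\e\le1$, $\eta=\e^{\gamma/(2-\gamma)}$, $B\ge0$, $x,y\in\bar\Omega$, $|r|\le L$,
$$|x-y|\le L\eta\e,\qquad|p-p'|\le L(\eta^2+B),\qquad|p|+|p'|\le L\Big(\frac\eta\e+\eta^2+B\Big),$$
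and $X,Y\in\mathbb S^N$ satisfy
\begin{equation}
\label{XY}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac L{\e^2}\begin{pmatrix}I&-I\\-I&I\end{pmatrix}+L(\eta^2+B)\begin{pmatrix}I&0\\0&I\end{pmatrix}.
\end{equation}

\noindent{\bf (D2)} There is $K_G\ge0$ such that, for $x\in\del\Omega$ and $p\in\R^N$,
$$G_2(x,p)-G_1(x,p)\le K_G(\mu_1+\mu_2|p|).$$

\begin{theorem}[Continuous dependence estimate]
\label{main}
Assume (H0), (H1), (H3), (HB1), (HB2), (D1) and (D2). Let $u_1\in C^{0,\beta}(\bar\Omega)$ be a subsolution for $(F_1,G_1)$ and $u_2\in C^{0,\beta}(\bar\Omega)$ a supersolution for $(F_2,G_2)$. Put $R=|u_1|_0\vee|u_2|_0$, $\lambda=\lambda_{1,R}\vee\lambda_{2,R}$ and $\nu=\nu_1\vee\nu_2$. Then
\begin{equation}
\label{est}
\lambda\max_{\bar\Omega}(u_1-u_2)\le C(1+\lambda)\Big(\delta_1+\delta_2^{\alpha\wedge\beta}+\frac{\mu_1}\nu+\Big(\frac{\mu_2}\nu\Big)^{\alpha\wedge\beta}\Big),
\end{equation}
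where $C$ depends only on $\Omega$, $\nu$, $K$, $K_F$, $K_G$, $|u_1|_\beta$, $|u_2|_\beta$, $\alpha$ and $\beta$.
\end{theorem}

\begin{remark}
\label{rem}
This is Theorem 2.2 of \cite{JG} with the dependence of the constant written out. The estimate there has $\sqrt{\nu_1\nu_2}\le\nu$ in the denominators, so it follows from \eqref{est}. Its constant is our $C(1+\lambda)$: the generic constants in the proof in \cite{JG} also absorb $\Omega$, $\nu_i$, $|G_i(\cdot,0)|_0$ and $\lambda$. That proof also uses (H3) with our $R$, although the statement reads $\lambda_{i,|u_i|_0}$. The Appendix shows that the dependence on $\lambda$ and $\nu$, and the common value of $R$, cannot be avoided.
\end{remark}

\section{Proof of Theorem \ref{main}}
\label{sec:pf}

We use two standard facts. First, by (H0) the signed distance to $\del\Omega$ is of class $W^{3,\infty}$ near $\del\Omega$ (see the formula for its Hessian in \cite[Section 14.6]{GT}). Cutting it off gives $d\in C^2(\R^N)$ such that $d$, $Dd$ and $D^2d$ are bounded and Lipschitz continuous, and
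$$d\ge0\ \text{ in }\bar\Omega,\qquad d=0\ \text{ and }\ Dd=-n\ \text{ on }\del\Omega.$$
We set $n=-Dd$ everywhere. The second fact is the maximum principle for semicontinuous functions.

\begin{lemma}[{\cite[Theorem 3.2]{CIL}}]
\label{sums}
Let $u_1,u_2\in C(\bar\Omega)$ and $\varphi\in C^2(\R^{2N})$, and let $(x,y)$ maximize $u_1(x)-u_2(y)-\varphi(x,y)$ over $\bar\Omega\times\bar\Omega$. For each $\kappa>0$ there are $X,Y\in\mathbb S^N$ such that, with all derivatives taken at $(x,y)$,
\begin{gather*}
(D_x\varphi,X)\in\bar J^{2,+}_{\bar\Omega}u_1(x),\qquad(-D_y\varphi,Y)\in\bar J^{2,-}_{\bar\Omega}u_2(y),\\
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\varphi+\kappa(D^2\varphi)^2.
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The letter $C$ denotes constants depending only on the quantities listed in the theorem. They never depend on the parameter $\rho$ below, and they do not depend on the parameter $A$ until it is fixed at the end of Step 3.
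\medskip

\noindent{\it Step 1: Scaling.}
Let $E=\delta_1+\delta_2^\gamma+\mu_1/\nu+(\mu_2/\nu)^\gamma$ and $\rho_0=(1+2K_G)^{-1}$. If $E\ge\rho_0^\gamma$, then \eqref{est} follows from $u_1-u_2\le2R$. Otherwise it suffices to prove
\begin{equation}
\label{goal}
\lambda\max_{\bar\Omega}(u_1-u_2)\le C(1+\lambda)\rho^\gamma\qquad\text{for}\quad E^{1/\gamma}<\rho\le\rho_0.
\end{equation}
Fix such a $\rho$ and put
$$\eta=\rho^{\gamma/2},\qquad\e=\rho/\eta,\qquad P=\eta/\e=\eta^2/\rho\ge1.$$
Then $\e\le1$ and $\eta=\e^{\gamma/(2-\gamma)}$, as in (D1). Since $E\le\rho^\gamma$,
\begin{equation}
\label{small}
\delta_1\le\eta^2,\qquad\delta_2^2/\e^2\le\eta^2,\qquad\mu_1\le\nu\rho P,\qquad\mu_2\le\nu\rho.
\end{equation}

Because $P\geq1$, the functions $g_i(x,p)=G_i(x,Pp)/P$ satisfy (HB1) and (HB2) with the same constants as $G_i$. Let $g$ be one of them for which $\nu_i=\nu$. Whichever it is, (D2) and \eqref{small} give
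\begin{equation}
\label{gg}
g-g_1\le K_G\nu\rho(1+|p|)\qquad\text{and}\qquad g_2-g\le K_G\nu\rho(1+|p|).
\end{equation}
For $z\in\del\Omega$ and $q\in\R^N$, (HB1) shows that the continuous function $t\mapsto g(z,q+tn(z))$ has a unique zero $c(z,q)$, and that
$$\nu|t-c(z,q)|\le|g(z,q+tn(z))|\qquad\text{for all }t\in\R.$$
Take first $t=0$, and then $t=c(z',q')$, for which $g(z',q'+tn(z'))=0$. By (HB2) and the Lipschitz continuity of $n$ we get
\begin{align}
\label{c0}|c(z,q)|&\le(K/\nu)(1+|q|),\\
\label{c1}|c(z,q)-c(z',q')|&\le C\big[(1+|q|+|q'|)|z-z'|+|q-q'|\big].
\end{align}

\noindent{\it Step 2: The test function.}
For $x,y\in\R^N$, $z\in\del\Omega$ and $q\in\R^N$, write
$$w=\frac{x-y}\rho,\qquad s=\frac{d(y)-d(x)}\rho,$$
and define, with a parameter $A\ge12(K/\nu)^2$,
\begin{align*}
Q(x,y,z,q)&=\tfrac12|w|^2+\tfrac12|w-q|^2+c(z,q)s+\tfrac A2s^2,\\
\phi(x,y,z,q)&=Q(x,y,z,q)+\tfrac12|x-z|^2+\tfrac12|y-z|^2-A\big(d(x)+d(y)\big).
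\end{align*}
We have $|w|^2+|q|^2\le3(|w|^2+|w-q|^2)$, and $cs+\frac A2s^2\ge-\frac{c^2}{2A}\ge-\frac1{12}(1+|q|^2)$ by \eqref{c0}. Therefore
\begin{equation}
\label{coer}
12\,Q\ge|w|^2+|q|^2-1.
\end{equation}
It follows that the continuous function
$$\psi(x,y,z,q)=u_1(x)-u_2(y)-\eta^2\phi(x,y,z,q)$$
attains its maximum over $\bar\Omega\times\bar\Omega\times\del\Omega\times\R^N$. From now on $(x,y,z,q)$ is a maximum point, and $w$, $s$, $Q$ and $c=c(z,q)$ are the values there.

In the inequality $2\psi(x,y,z,q)\ge\psi(x,x,z,0)+\psi(y,y,z,0)$ the terms coming from $\phi-Q$ cancel, and what remains is
$$2\eta^2Q\le u_1(x)-u_1(y)+u_2(x)-u_2(y)\le C|x-y|^\gamma=C\eta^2|w|^\gamma.$$
Together with \eqref{coer}, \eqref{c0} and $|s|\le C|w|$, this yields
\begin{equation}
\label{bdd}
|w|+|q|+|s|+|c|\le C.
\end{equation}
The gradients of the test function at the maximum point are $\eta^2D_x\phi=Pp_1$ and $-\eta^2D_y\phi=Pp_2$, where
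\begin{equation}
\label{grad}
\begin{aligned}
p_1&=w+\big(c+A(s+\rho)\big)n(x)+(w-q)+\rho(x-z),\\
p_2&=w+\big(c+A(s-\rho)\big)n(y)+(w-q)-\rho(y-z).
\end{aligned}
\end{equation}

\noindent{\it Step 3: The boundary conditions fail.}
Put $t=|s|+\rho$. Suppose that $x\in\del\Omega$, so that $s\ge0$ and $s+\rho=t$. Let $\tau=(|w-q|^2+|x-z|^2)^{1/2}$. By \eqref{c1} and \eqref{bdd}, $|c(x,w)-c|\le C\tau$. The pair $(x,w)$ is an admissible value of $(z,q)$, hence $\phi(x,y,z,q)\le\phi(x,y,x,w)$. This implies
\begin{equation}
\label{key}
\tau^2\le|x-y|^2+2\big(c(x,w)-c\big)s\le C\big(\rho^2+\tau|s|\big),\qquad\text{and so}\qquad\tau\le Ct.
\end{equation}
Now \eqref{grad} gives
$$\big|p_1-w-\big(c(x,w)+At\big)n(x)\big|\le Ct.$$
In particular $|p_1|\le C+At$. Moreover, $g(x,p_1)\ge\nu At-Ct$ by (HB1), (HB2) and the definition of $c(x,w)$. Using \eqref{gg}, $\rho\le t$ and $K_G\rho\le\frac12$, we obtain
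\begin{equation}
\label{bx}
g_1(x,p_1)\ge\nu At-Ct-K_G\nu\rho(C+At)\ge\big(\tfrac12\nu A-C\big)t.
\end{equation}

If $y\in\del\Omega$, then $s\le0$ and $s-\rho=-t$. Comparing $(z,q)$ with $(y,w)$ in the same way gives $|p_2-w-(c(y,w)-At)n(y)|\le Ct$, and then
\begin{equation}
\label{by}
g_2(y,p_2)\le-\big(\tfrac12\nu A-C\big)t.
\end{equation}
So far no constant $C$ depends on $A$. We now fix $A$, depending only on the quantities listed in the theorem, so that $\frac12\nu A>C$ in \eqref{bx} and \eqref{by}. Then
\begin{equation}
\label{fail}
G_1(x,Pp_1)>0\ \text{ if }x\in\del\Omega,\qquad G_2(y,Pp_2)<0\ \text{ if }y\in\del\Omega.
\end{equation}

\noindent{\it Step 4: Derivative bounds.}
By \eqref{bdd} and \eqref{grad}, we have $|x-y|+|p_1-p_2|\le C\rho$ and $|p_1|+|p_2|\le C$. In other words,
\begin{equation}
\label{first}
|x-y|\le C\eta\e,\qquad|Pp_1-Pp_2|\le C\eta^2,\qquad|Pp_1|+|Pp_2|\le C\eta/\e.
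\end{equation}
Keep $z$ and $q$ fixed, and let dots denote derivatives at $(x,y)$ in a direction $(\xi,\zeta)\in\R^{2N}$. Then $\rho\dot w=\xi-\zeta$, $\ddot w=0$, and
\begin{align*}
\rho\dot s&=Dd(y)\cdot(\zeta-\xi)+\big(Dd(y)-Dd(x)\big)\cdot\xi,\\
\rho\ddot s&=D^2d(y)(\zeta-\xi)\cdot(\zeta+\xi)+\big(D^2d(y)-D^2d(x)\big)\xi\cdot\xi.
\end{align*}
Since $|x-y|\le C\rho$, each of $|\dot w|^2$, $\dot s^2$ and $|\ddot s|$ is at most $C(\rho^{-2}|\xi-\zeta|^2+|\xi|^2+|\zeta|^2)$. The same bound holds for $\ddot Q=2|\dot w|^2+A\dot s^2+(c+As)\ddot s$, and the Hessian of $\phi-Q$ is bounded by $C$. Hence
\begin{equation}
\label{second}
\eta^2\ddot\phi\le C\e^{-2}|\xi-\zeta|^2+C\eta^2\big(|\xi|^2+|\zeta|^2\big).
\end{equation}

\noindent{\it Step 5: Conclusion.}
Apply Lemma \ref{sums} to the $C^2$ function $\varphi=\eta^2\phi(\cdot,\cdot,z,q)$, with $\kappa$ so small that $\kappa(D^2\varphi)^2\le\eta^2I$. By \eqref{second}, the matrices $X,Y$ satisfy \eqref{XY} with $B=0$ and $L=C$. By \eqref{fail} and Definition \ref{def},
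$$F_1(x,u_1(x),Pp_1,X)\le0\le F_2(y,u_2(y),Pp_2,Y).$$
Suppose that $u_1(x)\ge u_2(y)$. Let $r=u_2(y)$ if $\lambda=\lambda_{1,R}$, and $r=u_1(x)$ otherwise. Then (H3), followed by (D1) with \eqref{first} and \eqref{small}, gives
$$\lambda\big(u_1(x)-u_2(y)\big)\le F_2(y,r,Pp_2,Y)-F_1(x,r,Pp_1,X)\le C\eta^2.$$
The bound $\lambda(u_1(x)-u_2(y))\le C\eta^2$ is trivial if $u_1(x)<u_2(y)$. Finally, for every $x'\in\bar\Omega$, maximality and \eqref{coer} give
\begin{equation}
\label{last}
u_1(x')-u_2(x')-C\eta^2\le\psi(x',x',z,0)\le\psi(x,y,z,q)\le u_1(x)-u_2(y)+C\eta^2.
\end{equation}
As $\eta^2=\rho^\gamma$, this proves \eqref{goal}.
\end{proof}

\section{Extensions}
\label{sec:ext}

The proof in \cite{JG} does not apply directly to boundary conditions $G(x,u,Du)=0$, and for these that paper refers to the transformations of \cite{BD}. The proof above needs no transformation, because Step 3 tolerates errors of order $\rho$. For the same reason the boundary data need only be H\"older continuous.

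\begin{theorem}[Boundary conditions depending on $u$]
Let $G_i=G_i(x,r,p)$ be continuous and non-decreasing in $r$. For $|r|,|r'|\le R$, assume that (HB1), (D2) and $|G_i(x,r,0)|\le K$ hold uniformly in $r$, and replace (HB2) by
$$|G_i(x,r,p)-G_i(y,r',p')|\le K\big[|x-y|^\alpha+(|p|+|p'|)|x-y|+|r-r'|+|p-p'|\big].$$
Then \eqref{est} holds under the remaining assumptions of Theorem \ref{main}.
\end{theorem}

\begin{proof}
We repeat Section \ref{sec:pf} with $g_i(x,p)=G_i(x,u_2(x),Pp)/P$. Then \eqref{gg} and \eqref{c0} are unchanged. The right hand side of \eqref{c1} acquires the additional term
$$C|z-z'|^\gamma/P=C\rho^{1-\gamma}|z-z'|^\gamma\le C\big(\rho+|z-z'|\big).$$
Thus $c$ is still continuous, and in Step 3 we have $|c(x,w)-c|\le C(\tau+\rho)$. Inequality \eqref{key} becomes $\tau^2\le C(\rho^2+(\tau+\rho)|s|)$. Again $\tau\le Ct$, and \eqref{bx} and \eqref{by} follow as before.

For large $A$, \eqref{by} says that $G_2(y,u_2(y),Pp_2)<0$ if $y\in\del\Omega$. By \eqref{last}, we need only consider the case $u_1(x)\ge u_2(y)$. If $x\in\del\Omega$, then monotonicity in $r$ and $|u_2(x)-u_2(y)|\le C\eta^2=C\rho P$ give
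$$G_1(x,u_1(x),Pp_1)\ge G_1(x,u_2(y),Pp_1)\ge P\big(g_1(x,p_1)-C\rho\big),$$
with $C$ independent of $A$. By \eqref{bx} this is positive for large $A$. Steps 4 and 5 are unchanged.
\end{proof}

\appendix
\section{The constant in the estimate}

Three examples justify Remark \ref{rem}. In each of them $\Omega$ is fixed, $\alpha=\beta=1$, and $K$, $K_F$, $K_G$, $|u_1|_1$, $|u_2|_1$ are bounded independently of the parameter. Those of $\delta_1,\delta_2,\mu_1,\mu_2$ that are not mentioned are zero.

\subsection{Dependence on $\lambda$}
Let $\Omega=(-1,1)$, $F_1=F_2=\lambda r-X$ with $\lambda\ge1$, $G_1=pn-1$ and $G_2=pn$, so that $\mu_1=\nu=1$. The solutions are $u_1=\cosh(\sqrt\lambda x)/(\sqrt\lambda\sinh\sqrt\lambda)$ and $u_2=0$. Here $\lambda\max(u_1-u_2)\ge\sqrt\lambda$, which is unbounded.

\subsection{The value of $R$}
Let $G_1=G_2=p\cdot n$, $F_1=(r+1)\vee\delta_1(r+1)$ and $F_2=F_1+\delta_1$, where $0<\delta_1<1$. The solutions are $u_1=-1$ and $u_2=-2$. One may take $\lambda_{1,|u_1|_0}=1$, yet $u_1-u_2=1$ however small $\delta_1$ is.

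\subsection{Dependence on $\nu$}
Let $\Omega$ be the unit disc with polar coordinates $(r,\theta)$, and let $m\ge4$ be an integer. Consider the operators
\begin{gather*}
F_1[u]=u-ru_r,\qquad F_2[u]=u-ru_r-\tfrac1mu_{\theta\theta},\\
G_1[u]=G_2[u]=\tfrac1m\big(u_r+4|u_\theta-\cos m\theta|-\tfrac14-\tfrac1m\sin m\theta\big).
\end{gather*}
Since $ru_r=x\cdot Du$ and $u_{\theta\theta}=D^2u\,x^\perp\cdot x^\perp-x\cdot Du$, the assumptions hold with $\lambda=1$, $\nu=1/m$ and $\delta_2=m^{-1/2}$. The functions
$$u_1=r\big(\tfrac14+\tfrac1m\sin m\theta\big),\qquad u_2=-\tfrac1{8m}r^{4m+1}\cos2m\theta$$
solve $F_i[u_i]=0$, also at the origin, where both equations read $u=0$. On the boundary, $G_1[u_1]=0$. Also $\del_ru_2\ge\frac12-2|\cos m\theta|$ and $|\del_\theta u_2-\cos m\theta|\ge\frac12|\cos m\theta|$ there, so $G_2[u_2]\ge0$. Thus $u_1$ is a subsolution and $u_2$ a supersolution, but $\max(u_1-u_2)\ge\frac14$ while $\delta_2\to0$ as $m\to\infty$.

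\begin{thebibliography}{99}

\bibitem{Ba93} G. Barles. Fully nonlinear Neumann type boundary conditions for second-order elliptic and parabolic equations. {\em J. Differential Equations} 106 (1993), 90--106.

\bibitem{Ba99} G. Barles. Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications. {\em J. Differential Equations} 154 (1999), 191--224.

\bibitem{BC} G. Barles and E. Chasseigne. Some comparison results for first-order Hamilton--Jacobi equations and second-order fully nonlinear parabolic equations with Ventcell boundary conditions. arXiv:2405.01899.

\bibitem{BD} G. Barles and F. Da Lio. Local $C^{0,\alpha}$ estimates for viscosity solutions of Neumann-type boundary value problems. {\em J. Differential Equations} 225 (2006), 202--241.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. {\em Bull. Amer. Math. Soc.} 27 (1992), 1--67.

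\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau. Coercive Hamilton--Jacobi equations in domains: the twin blow-ups method. {\em C. R. Math.} 362 (2024), 829--839.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order.} Second edition, Springer, 1983.

\bibitem{Go} A. Goffi. Rate of convergence of the vanishing viscosity method for Hamilton--Jacobi equations with Neumann boundary conditions. arXiv:2509.01973.

\bibitem{Is} H. Ishii. Fully nonlinear oblique derivative problems for nonlinear second-order elliptic PDE's. {\em Duke Math. J.} 62 (1991), 633--661.

\bibitem{IK} H. Ishii and T. Kumagai. Nonlinear Neumann problems for fully nonlinear elliptic PDEs on a quadrant. arXiv:2108.13107.

\bibitem{JG} E. R. Jakobsen and C. A. Georgelin. Continuous dependence results for non-linear Neumann type boundary value problems. {\em J. Differential Equations} 245 (2008), 2368--2396. arXiv:0807.1633.

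\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. {\em Israel J. Math.} 55 (1986), 257--266.

\bibitem{Li} P.-L. Lions. Neumann type boundary conditions for Hamilton--Jacobi equations. {\em Duke Math. J.} 52 (1985), 793--820.

\end{thebibliography}
\end{document}
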